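\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Definable metrization and affineness]{Definable metrization and affineness in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\begin{abstract}
We prove And\'ujar Guerrero's Definable Urysohn Metrization Conjecture: a topological space definable in an o-minimal expansion of an ordered field is definably homeomorphic to a Euclidean set if and only if it is Hausdorff, regular, and definably second-countable. We also characterize definable metrizability with no countability assumption, and show that it is a first-order property. Over the real field it is equivalent to the existence of a compatible Borel metric. It is equivalent to metrizability in dimension at most two, but not in dimension three.
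\end{abstract}

\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C64 (Primary); 54E35, 54D70, 54H05 (Secondary).}

\section{Introduction}

This paper determines which topological spaces definable in an o-minimal expansion of an ordered field are \emph{affine}, meaning definably homeomorphic to a set with the Euclidean topology, and which admit a definable metric.

Affineness has so far been understood one class of spaces at a time. Van den Dries~\cite[Chapter 10]{dries98} proved that regular definable manifold spaces are affine. Walsberg~\cite{walsberg15} proved the same for definable metric spaces with no infinite definable discrete subspace. One-dimensional spaces were treated by Peterzil and Rosel~\cite{PR20} and by And\'ujar Guerrero and Thomas~\cite{AGT23}. In~\cite{AG24} And\'ujar Guerrero introduced definable second-countability and showed that it agrees with second-countability in o-minimal expansions of $(\R,<)$. Building on~\cite[Chapter 7]{AG21}, he conjectured that, in the presence of a field, the affine spaces are exactly the Hausdorff, regular, definably second-countable ones~\cite[Conjecture 6.1]{AG24}. He observed that this holds for definable metric spaces and in dimension one.

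Our main result (Theorem~\ref{thm:urysohn}) proves the conjecture in full. A space of dimension $n$ with these three properties embeds definably in $M^{2n+1}$. This strengthens the main theorem of~\cite{AG24} for Hausdorff regular spaces over the real field: second-countability is not only a first-order property, it makes the space a finite union of open simplices (Corollary~\ref{cor:reals}). Among expansions of ordered groups the field cannot be dispensed with (Remark~\ref{rem:field}).

We also remove the countability assumption. A space is definably metrizable if and only if it has a definable distance function satisfying a weak local form of the triangle inequality (Theorem~\ref{thm:gauge}), and this can be tested by a first-order condition (Proposition~\ref{prop:criterion}). Over the real field, it was shown in~\cite{AGT23} that metrizable spaces of dimension one are definably metrizable. We find the exact range of this phenomenon. It extends to dimension two, and to all dimensions if the given metric is Borel (Theorem~\ref{thm:borel}). It fails for a semialgebraic space of dimension three (Example~\ref{ex:three}).

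The classical metrization proofs sum infinite series or take infima over chains of unbounded length, and neither operation is definable. We instead show that a space with a weak distance function is locally Euclidean off a closed set of smaller dimension, and we attach that closed set by an explicit formula.

Section~\ref{sec:prelim} collects conventions and o-minimal tools. Section~\ref{sec:gauges} introduces the weak distance functions, which we call gauges, and constructs one on every Hausdorff, regular, definably second-countable space. Section~\ref{sec:main} proves the metrization theorem and the conjecture. Section~\ref{sec:classical} compares definable and classical metrizability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and terminology}

We work in an o-minimal expansion $\Mm=(M,+,\cdot,<,\ldots)$ of an ordered field, and definability allows parameters. We write $|x|$ for the supremum norm of a tuple $x$.

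A \emph{definable topological space} $(X,\tau)$ is a definable set $X\subseteq M^m$ with a topology that has a definable basis. We fix such a basis and call its members \emph{basic}. Topological terms applied to subsets of $X$ refer to $\tau$, unless they carry the letter $e$, which stands for the Euclidean topology. Neighborhoods need not be open. The space is \emph{definably metrizable} if $\tau$ is induced by a definable metric $d:X^2\to M^{\geq0}$. Open balls are denoted $B_d(x,t)$.

Following~\cite[Definition 3.4 and Remark 3.8]{AG24}, the space is \emph{definably second-countable} if it has a definable basis $\{U_b:b\in B\}$ such that
\begin{equation}\label{eq:dsc}
\dim\{b\in B: x\in U_b\subseteq A\}=\dim B
\end{equation}
whenever $A$ is a definable neighborhood of a point $x$. Euclidean sets have this property, and it passes to definable subspaces~\cite[Proposition 3.10]{AG24}.

\subsection{O-minimal preliminaries}

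We use cell decomposition, dimension theory and definable choice as in~\cite{dries98}. Choice functions need no new parameters.

When arguing with generic points we pass to a sufficiently saturated elementary extension and name the parameters of the given data. This is harmless, as the hypotheses and conclusions concerned are first-order in those parameters. A point $x$ of an $a$-definable set $T$ is \emph{generic in $T$ over $a$} if $\dim(x/a)=\dim T$.

\begin{fact}\label{fact:generic}
Let $\Mm$ be sufficiently saturated and let $T\neq\emptyset$ be $a$-definable.
\begin{enumerate}[(1)]
\item Let $x$ be generic in $T$ over $a$. Then $T$ is $e$-locally closed at $x$, every $a$-definable subset of $T$ containing $x$ is an $e$-neighborhood of $x$ in $T$, and every $a$-definable function on $T$ is $e$-continuous at $x$.
\item Let $S\subseteq T$ be definable, over any parameters, with $\dim S=\dim T$. For every tuple $x$ there is $b\in S$ with $\dim(x/ab)=\dim(x/a)$.
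\end{enumerate}
\end{fact}

For (2), take $b$ generic in $S$ over $a$, $x$ and the parameters of $S$, and use additivity of dimension. In particular we can choose arbitrarily small positive scalars, and arbitrarily small boxes around $x$, without lowering the dimension of $x$.

\begin{fact}[{\cite[Section 3.1]{Joh18}}]\label{fact:compact}
Let $K\subseteq M^m$ be definable, $e$-closed and bounded.
\begin{enumerate}[(1)]
\item Every upward directed definable cover of $K$ by relatively $e$-open subsets has $K$ as a member.
\item If $K$ lies in a Hausdorff definable topological space $(X,\tau)$ and the inclusion $(K,e)\to(X,\tau)$ is continuous, then $K$ is $\tau$-closed. Applying this to the $e$-closed definable subsets of $K$ shows that $\tau=e$ on $K$.
\end{enumerate}
\end{fact}

The last fact is needed only in Section~\ref{sec:classical}.

\begin{fact}[{\cite[Sections 3 and 4]{AGTW21}}]\label{fact:nested}
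Every definable topological space has a definable family of open sets $\{N(x,t):x\in X,\ t>0\}$, increasing in $t$, such that $\{N(x,t):t>0\}$ is a basis of neighborhoods of $x$ for each $x$. This holds uniformly in definable families of spaces.
\end{fact}

The cited paper gives, uniformly in $x$, a definable curve $(A_{x,s})_{s>0}$ of basic neighborhoods of $x$ which lies in any given neighborhood for all small $s$. We put $N(x,t)=\bigcup_{s<t}A_{x,s}$.

\section{Gauges and basic results}\label{sec:gauges}

Conditions like the following belong to classical metrization theory, going back to Niemytzki and Wilson; see~\cite{Fri37}.

\begin{definition}\label{dfn:gauge}
A \emph{gauge} on a definable topological space $(X,\tau)$ is a definable symmetric function $\delta:X^2\to[0,1]$, vanishing exactly on the diagonal, such that the following hold for each $z\in X$.
\begin{enumerate}[(G1)]
\item For every $\varepsilon>0$ there is a neighborhood $W$ of $z$ with $\delta<\varepsilon$ on $W\times W$.
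\item For every neighborhood $A$ of $z$ there are a neighborhood $W$ of $z$ and $\varepsilon>0$ such that $x\in W$ and $\delta(x,y)<\varepsilon$ imply $y\in A$.
\end{enumerate}
\end{definition}

If $d$ is a definable metric inducing $\tau$, then $\min\{1,d\}$ is a gauge. A gauge restricts to a gauge on any definable subspace. We put $B_\delta(z,t)=\{y:\delta(z,y)<t\}$ and $\delta(x,Z)=\inf_{z\in Z}\delta(x,z)$.

\begin{lemma}\label{lem:basic}
Let $\delta$ be a gauge on $(X,\tau)$.
\begin{enumerate}[(1)]
\item The sets $B_\delta(z,t)$, $t>0$, form a basis of neighborhoods of $z$. If $A$ is a neighborhood of $z$ and $t$ is small enough, then $B_\delta(y,t)\subseteq A$ for all $y\in B_\delta(z,t)$.
\item The space is Hausdorff.
\item Let $Z\neq\emptyset$ be closed and definable. Near each point outside $Z$, the function $\delta(\cdot,Z)$ has a positive lower bound. There is a map $r:X\to Z$, definable over the parameters of $\delta$ and $Z$, with $\delta(x,r(x))\leq2\delta(x,Z)$ for all $x$. It fixes $Z$ pointwise and is continuous at each point of $Z$.
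\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from (G1) and (G2). It shows that points are closed. For $z\neq z'$, applying (G2) with $A=X\setminus\{z'\}$ gives a neighborhood of $z$ disjoint from some $B_\delta(z',\varepsilon)$, which proves (2).

The lower bound in (3) is (G2) with $A=X\setminus Z$, and then $r$ exists by definable choice. For $z\in Z$ we have $\delta(x,r(x))\leq2\delta(x,z)$, which tends to $0$ as $x\to z$. So $r(x)\to z$ by (G2).
\end{proof}

We build gauges from families of pairs of sets, in the manner of Ceder's pair-bases~\cite{Ced61}.

\begin{definition}
A set $W$ \emph{crosses} a pair of sets $(V,U)$ if $W\cap V\neq\emptyset$ and $W\not\subseteq U$. Let $\{(V_p,U_p):p\in P\}$ be a definable family of pairs of open subsets of $X$. An index $p$ is \emph{stable} if, for every $z\in X$, there are a neighborhood $W$ of $z$ and an $e$-neighborhood $Q$ of $p$ in $P$ such that $W$ crosses no $(V_q,U_q)$ with $q\in Q$.
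\end{definition}

Stability is a definable condition on $p$, and it implies $V_p\subseteq U_p$.

\begin{lemma}\label{lem:pairs}
Let $(X,\tau)$ be $T_1$, with a family of pairs as above. Suppose that for every $z\in X$ and every neighborhood $A$ of $z$ there is a stable $p$ with $z\in V_p$ and $U_p\subseteq A$. Then $(X,\tau)$ has a gauge.
\end{lemma}
\begin{proof}
Discard the unstable indices, partition the others into cells $P_1,\ldots,P_l$, and replace $P$ by $\bigcup_iP_i\times\{i\}$. Now every index is stable and $P$ is $e$-locally closed. Let $\omega(p)>0$ be the minimum of $1/(1+|p|)$ and the distance from $p$ to $\cl_eP\setminus P$, omitting the latter if this set is empty. Each set $\{p\in P:\omega(p)\geq\varepsilon\}$ with $\varepsilon>0$ is $e$-closed and bounded. Define
\[
\delta(x,y)=\sup\bigl(\{0\}\cup\{\omega(p):\{x,y\}\text{ crosses }(V_p,U_p)\}\bigr).
\]
This function is symmetric. It vanishes on the diagonal because $V_p\subseteq U_p$, and nowhere else because $X$ is $T_1$.

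For (G2), choose $p$ with $z\in V_p$ and $U_p\subseteq A$, and take $W=V_p$ and $\varepsilon=\omega(p)$.

For (G1), fix $z$ and $\varepsilon$. For each basic $W\ni z$ let $P_W$ be the $e$-interior in $P$ of the set of indices whose pair is not crossed by $W$. The sets $P_W$ form an upward directed definable family, and they cover $P$ by stability. By Fact~\ref{fact:compact}(1), one of them contains $\{p:\omega(p)\geq\varepsilon/2\}$. For that $W$ we have $\delta\leq\varepsilon/2$ on $W\times W$.
\end{proof}

\begin{proposition}\label{prop:dsc-gauge}
Every Hausdorff, regular, definably second-countable space has a gauge.
\end{proposition}
\begin{proof}
Let $\{U_b:b\in B\}$ satisfy~\eqref{eq:dsc}. Consider the family of pairs $(U_b,U_c)$ indexed by $B^2$, and let $P_0=\{(b,c):\cl U_b\subseteq U_c\}$.

We first show that every $p=(b,c)\in P_0$ which is generic in $B^2$ is stable. Let $z\in X$. Since $\cl U_b\subseteq U_c$, the point $z$ has a definable neighborhood $A$ which is contained in $U_c$ or disjoint from $U_b$. By~\eqref{eq:dsc} and Fact~\ref{fact:generic}(2), there is $a\in B$ such that $z\in U_a\subseteq A$ and $p$ is still generic over $a$. The set of indices whose pair is not crossed by $U_a$ is $a$-definable and contains $p$. It is therefore an $e$-neighborhood of $p$, as required. Hence the unstable indices in $P_0$ form a set of dimension less than $2\dim B$.

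Now let $A$ be a definable neighborhood of a point $z$. The set of $c$ with $z\in U_c\subseteq A$ has dimension $\dim B$. For each such $c$, by regularity, so does the set of $b$ with $z\in U_b$ and $\cl U_b\subseteq U_c$. The resulting pairs $(b,c)$ form a subset of $P_0$ of dimension $2\dim B$, so one of them is stable. Lemma~\ref{lem:pairs} applies.
\end{proof}

\section{Metrization and affineness}\label{sec:main}

The following notion lets us treat metrizability and affineness together. A \emph{coordinate system} for a definable topological space $Y$ is a non-empty definable family $\varphi=(\varphi_i)_{i\in I}$ of functions $Y\to[0,1]$ such that
\[
\|\varphi(x)-\varphi(y)\|=\sup_{i\in I}|\varphi_i(x)-\varphi_i(y)|
\]
is a metric inducing the topology. A non-empty space is definably metrizable if and only if it has a coordinate system: given a metric $d$, take $I=Y$ and $\varphi_i=\min\{1,d(\cdot,i)\}$. It is affine if and only if it has a coordinate system with $I$ finite.

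If $Y$ is $T_1$, then $\varphi$ is a coordinate system provided that it is equicontinuous and \emph{detects neighborhoods}. By the latter we mean that every neighborhood of a point $x_0$ contains $\{x:\|\varphi(x)-\varphi(x_0)\|<\eta\}$ for some $\eta>0$.

The next lemma uses the familiar Lipschitz regularization by a supremum, at a variable scale. Its final step, multiplying coordinates by a function which vanishes off their domain, is standard for manifold spaces (compare~\cite[Chapter 10]{dries98}).

\begin{lemma}\label{lem:glue}
Let $(X,\tau)$ have a gauge $\delta$, and let $Z\subseteq X$ be closed and definable. If $Z$ and $X\setminus Z$ are both definably metrizable, then so is $X$. If they are both affine, then so is $X$.
\end{lemma}
\begin{proof}
We may assume that $Z$ and $O=X\setminus Z$ are non-empty. Let $\varphi=(\varphi_i)_{i\in I}$ and $\psi=(\psi_j)_{j\in J}$ be coordinate systems for $Z$ and $O$ respectively. It suffices to construct one for $X$ indexed by $I\sqcup\{*\}\sqcup J$. Put $d(x,y)=\|\psi(x)-\psi(y)\|\leq1$ for $x,y\in O$, and let $r:X\to Z$ be as in Lemma~\ref{lem:basic}(3).

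For $x\in O$, let $\rho_0(x)$ be the supremum of those $t\in(0,1]$ such that $\delta(x,y)\leq\delta(x,Z)$ for all $y\in B_d(x,t)$. By (G1) and Lemma~\ref{lem:basic}(3), the function $\rho_0$ has a positive lower bound near each point of $O$. Hence
\[
\rho(x)=\inf_{y\in O}\bigl(\rho_0(y)+d(x,y)\bigr)
\]
is positive, continuous on $O$, and at most $\rho_0(x)$. Put $D(x)=B_d(x,\rho(x))$. If $z\in Z$ and $y\in D(x)$, then $\delta(x,y)\leq\delta(x,z)$. So (G2) gives the following.
\begin{equation}\label{eq:shrink}
\begin{gathered}
\text{If $A$ is a neighborhood of $z\in Z$, then $D(x)\subseteq A$}\\
\text{for all $x\in O$ sufficiently close to $z$.}
\end{gathered}
\end{equation}

For definable $f:X\to[0,1]$, define $f^*$ to be $f$ on $Z$, and put
\[
f^*(x)=\sup_{y\in O}\Bigl(f(y)-\frac{d(x,y)}{\rho(x)}\Bigr)\qquad(x\in O).
\]

\begin{claim}\label{claim:smooth}
We have $f\leq f^*\leq1$. If a definable family $(f_i)$ is equicontinuous at each point of $Z$, then $(f_i^*)$ is equicontinuous on $X$.
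\end{claim}
\begin{proof}
Let $x\in O$. The term $y=x$ equals $f(x)$, and the terms with $y\notin D(x)$ are at most $0$. Thus $f(x)\leq f^*(x)\leq\sup_{D(x)}f$. Together with~\eqref{eq:shrink}, this gives equicontinuity at points of $Z$. For $x,x'\in O$ we have
\[
|f^*(x)-f^*(x')|\leq\frac{d(x,x')}{\rho(x)}+\Bigl|\frac1{\rho(x)}-\frac1{\rho(x')}\Bigr|,
\]
which gives equicontinuity on the open set $O$.
\end{proof}

Let $\Phi_i=(\varphi_i\circ r)^*$. By the claim, $\Phi=(\Phi_i)_{i\in I}$ is an equicontinuous extension of $\varphi$ to $X$. The function
\[
g(x)=\max\bigl\{\delta(x,r(x)),\ \|\Phi(x)-\varphi(r(x))\|\bigr\}
\]
is zero on $Z$, positive on $O$, and continuous at each point of $Z$. So $h=g^*$ is continuous on $X$, has zero set $Z$, and satisfies $h\geq g$. Extend the functions $h\psi_j$ by zero on $Z$. The family
\[
\Theta=(\Phi,\ h,\ h\psi)
\]
is equicontinuous. It remains to show that it detects neighborhoods.

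Let $x_0\in O$. If $\Theta(x)$ is close to $\Theta(x_0)$, then $h(x)$ is close to $h(x_0)>0$. So $x\in O$, and dividing by $h$ shows that $\psi(x)$ is close to $\psi(x_0)$. This settles the points of $O$.

Let $A$ be a neighborhood of $z\in Z$, and take $W$ and $\varepsilon$ from (G2). Choose $0<\eta<\varepsilon$ such that $W$ contains all $z'\in Z$ with $\|\varphi(z')-\varphi(z)\|<2\eta$. Suppose that $\|\Theta(x)-\Theta(z)\|<\eta$. Then $g(x)\leq h(x)<\eta$, and so
\[
\|\varphi(r(x))-\varphi(z)\|\leq g(x)+\|\Phi(x)-\Phi(z)\|<2\eta .
\]
Thus $r(x)\in W$. Since $\delta(r(x),x)\leq g(x)<\varepsilon$, we get $x\in A$.
\end{proof}

Call $x\in X$ a \emph{Euclidean point} if it lies in a basic open set which is $e$-locally closed in $M^m$ and on which $\tau=e$. The Euclidean points form a definable open set. A space consisting of Euclidean points need not be affine, as discrete spaces show.

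\begin{lemma}\label{lem:local}
In a Hausdorff definable topological space, the subspace $O$ of Euclidean points is definably metrizable.
\end{lemma}
\begin{proof}
For $w\in O$, choose definably an open set $U_w\subseteq O$ containing $w$ on which $\tau=e$, and $s(w)\in(0,1]$, such that $K_w=\{x\in U_w:|x-w|\leq s(w)\}$ is $e$-closed in $M^m$. By Fact~\ref{fact:compact}(2), $K_w$ is $\tau$-closed. Put
\[
\varphi_w(x)=\begin{cases}\max\{0,\ s(w)-|x-w|\}&\text{if }x\in U_w,\\0&\text{otherwise.}\end{cases}
\]
If $\eta\leq s(w)$ and $|\varphi_w(x)-\varphi_w(w)|<\eta$, then $x\in U_w$ and $|x-w|<\eta$. So $(\varphi_w)_{w\in O}$ detects neighborhoods.

For equicontinuity, fix $x_0\in O$ and $\varepsilon>0$. Let $C$ be the definably connected component of $x_0$ in $\{x\in U_{x_0}:|x-x_0|<\varepsilon/2\}$. It is a neighborhood of $x_0$ on which $\tau=e$. We show that each $\varphi_w$ oscillates by at most $\varepsilon$ on $C$. This is clear if $\varphi_w\leq\varepsilon$ on $C$. Otherwise some $x_1\in C\cap U_w$ satisfies $|x_1-w|<s(w)-\varepsilon$, and so $|x-w|<s(w)$ for all $x\in C$. Then $C\cap U_w=C\cap K_w$ is non-empty and clopen in $C$. Hence $C\subseteq U_w$, and $\varphi_w$ is $1$-Lipschitz on $C$.
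\end{proof}

Walsberg~\cite{walsberg15} proved that definable metric spaces are locally Euclidean almost everywhere. We need a version of this for gauges, which we prove directly.

\begin{proposition}\label{prop:generic}
If $X\neq\emptyset$ has a gauge $\delta$, then its non-Euclidean points form a set of dimension less than $\dim X$.
\end{proposition}
\begin{proof}
Let $n=\dim X$ and let $x$ be generic in $X$. We show that $x$ is Euclidean. Let $k$ be the least dimension of a definable neighborhood of $x$.

\begin{claim}
There are a tuple $a$ and an $a$-definable neighborhood $V$ of $x$ with $\dim V=\dim(x/a)=k$.
\end{claim}
\begin{proof}
Fix a definable neighborhood $A$ of $x$ of dimension $k$. Choose $0<t'\leq t$ with $\dim(x/tt')=n$, such that $B_\delta(y,t)\subseteq A$ for all $y\in B_\delta(x,t)$, and $\delta<t$ on $B_\delta(x,t')^2$. The set $B_\delta(x,t')$ has dimension $k$, so it contains a point $y$ with $\dim(y/xtt')=k$. Put $V=B_\delta(y,t)$ and $a=(y,t,t')$. Then $B_\delta(x,t')\subseteq V\subseteq A$, so $V$ is a neighborhood of $x$ of dimension $k$. Finally,
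\[
k\geq\dim(x/a)=\dim(xy/tt')-\dim(y/tt')\geq(n+k)-n=k.\qedhere
\]
\end{proof}

\begin{claim}
The inclusion $(V,e)\to(X,\tau)$ is continuous at $x$.
\end{claim}
\begin{proof}
Let $A$ be any neighborhood of $x$. Choose $u>0$ with $\dim(x/au)=k$, so small that $B_\delta(x,u)\subseteq V$ and $B_\delta(y,u)\subseteq A$ for all $y\in B_\delta(x,u)$. By minimality of $k$ we have $\dim B_\delta(x,u)=\dim V$. Fact~\ref{fact:generic}(2) gives $y\in B_\delta(x,u)$ with $\dim(x/auy)=k$. The set $V\cap B_\delta(y,u)\subseteq A$ contains $x$ and is definable over $auy$. So it is an $e$-neighborhood of $x$ in $V$.
\end{proof}

The points at which this inclusion is continuous form an $a$-definable set, and so an $e$-neighborhood of $x$ in $V$. By Fact~\ref{fact:generic}, we can choose a closed box $Q$ around $x$, with tuple of endpoints $q$, such that $\dim(x/aq)=k$, the set $K=V\cap Q$ is $e$-closed, and $(K,e)\to(X,\tau)$ is continuous. By Fact~\ref{fact:compact}(2), $K$ is $\tau$-closed and $\tau=e$ on $K$.

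It now suffices to show that $K$ is a neighborhood of $x$, since any basic open set inside $K$ is $e$-open in $K$ and hence $e$-locally closed. Let $r:X\to K$ be an $aq$-definable map as in Lemma~\ref{lem:basic}(3). For $w\in K$ put
\[
F(w)=\{v\in V\setminus K:r(v)=w\},\qquad\mu(w)=\inf\bigl(\{1\}\cup\{\delta(v,w):v\in F(w)\}\bigr).
\]
The set $F(x)$ is finite. Otherwise it would contain a point $v$ with $\dim(v/xaq)\geq1$, and then $\dim(v/aq)=\dim(vx/aq)>k=\dim V$. Hence $\mu(x)>0$. As $x$ is generic in $K$ over $aq$, there is $\varepsilon>0$ such that $\mu>\varepsilon$ on a neighborhood of $x$ in $K$.

If $v$ is sufficiently $\tau$-close to $x$, then $v\in V$, $\mu(r(v))>\varepsilon$, and $\delta(v,r(v))\leq2\delta(v,x)<\varepsilon$. By the definition of $\mu$, such a point $v$ lies in $K$.
\end{proof}

We can now prove our two main theorems.

\begin{theorem}\label{thm:gauge}
A definable topological space is definably metrizable if and only if it has a gauge.
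\end{theorem}
\begin{proof}
Only the ``if'' direction needs proof. We use induction on dimension, starting from the empty space. The open set of Euclidean points is definably metrizable by Lemma~\ref{lem:local}. Its complement is definably metrizable by Proposition~\ref{prop:generic} and the induction hypothesis. Apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{theorem}\label{thm:urysohn}
Let $\Mm$ be an o-minimal expansion of an ordered field, and let $(X,\tau)$ be a non-empty definable topological space with $\dim X=n$. The following are equivalent.
\begin{enumerate}[(1)]
\item $(X,\tau)$ is Hausdorff, regular, and definably second-countable.
\item $(X,\tau)$ is affine.
\item $(X,\tau)$ is definably homeomorphic to a finite union of open simplices in $M^{2n+1}$, with the Euclidean topology.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (3)$\Rightarrow$(1) holds by~\cite[Proposition 3.10]{AG24}. For (2)$\Rightarrow$(3), the triangulation theorem~\cite[Chapter 8]{dries98} identifies $X$ with a union of open simplices of a finite complex of dimension $n$. Sending the vertices to points of $M^{2n+1}$ in general position embeds this complex.

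We prove (1)$\Rightarrow$(2) by induction on $n$. By Proposition~\ref{prop:dsc-gauge}, $X$ has a gauge. Let $G$ be the union of the basic open sets which are $e$-open in $X$ and on which $\tau=e$. Then $G$ is definable and open, and $\tau=e$ on $G$. By the induction hypothesis and Lemma~\ref{lem:glue}, it suffices to show that $\dim(X\setminus G)<n$.

Let $x$ be generic in $X$. By Proposition~\ref{prop:generic}, it lies in a definable open set $U$ on which $\tau=e$. Let $\{U_b:b\in B\}$ satisfy~\eqref{eq:dsc}. By Fact~\ref{fact:generic}(2), there is $b$ such that $x\in U_b\subseteq U$ and $x$ is generic over $b$. So $x$ belongs to the $e$-interior $U'$ of $U_b$ in $X$. Since $U'\subseteq U$, the set $U'$ is also $\tau$-open. Any basic open subset of $U'$ is $e$-open in $U'$, and hence in $X$. Therefore $x\in G$.
\end{proof}

The exponent $2n+1$ cannot be lowered, since the $n$-skeleton of the $(2n+2)$-simplex does not embed in $\R^{2n}$ by the van Kampen--Flores theorem. Our proof does not use Walsberg's affineness theorem. That theorem follows from ours together with~\cite[Theorem 5.5]{AG24}.

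\begin{corollary}\label{cor:reals}
Let $\Mm$ expand the real field. A definable topological space is affine if and only if it is Hausdorff, regular and second-countable, that is, separable and metrizable.
\end{corollary}
\begin{proof}
Here definable second-countability is equivalent to second-countability, by~\cite[Theorem 4.11]{AG24}.
\end{proof}

\begin{corollary}
In a definable family of topological spaces, the affine members form a definable subfamily. They fall into finitely many definable homeomorphism types.
\end{corollary}
\begin{proof}
In a saturated elementary extension, condition (1) of Theorem~\ref{thm:urysohn} defines a subfamily over the original parameters~\cite[Proposition 4.14]{AG24}. By compactness, there are finitely many formulas such that each affine member is embedded in Euclidean space by an instance of one of them. Having such an embedding is first-order, so the same formulas characterize the affine members over $\Mm$. The images lie in finitely many definable families of sets, and the trivialization theorem~\cite[Chapter 9]{dries98} applies.
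\end{proof}

\begin{remark}\label{rem:field}
Suppose that $\Mm$ is only an o-minimal expansion of an ordered group. Then (1)$\Rightarrow$(2) in Theorem~\ref{thm:urysohn} holds for all spaces \emph{if and only if} $\Mm$ defines an ordered field structure on $(M,<)$. Indeed, if there is no such field, then there is no definable bijection between a bounded and an unbounded interval~\cite[Fact 1.6]{Edm00}. The space $[0,+\infty]$ with the order topology satisfies (1), by~\cite[Lemma 3.9 and Proposition 3.10]{AG24}. A definable Euclidean embedding of it would have a coordinate that is strictly monotone and bounded near $+\infty$, and this would yield such a bijection.
\end{remark}

\section{Definable and classical metrizability}\label{sec:classical}

We first turn Theorem~\ref{thm:gauge} into an explicit test. Fix $N(x,t)$ as in Fact~\ref{fact:nested}. For $C,W\subseteq X$ and $s,t>0$, put
\[
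\Sigma(C,W,s,t)=\{w\in C:W\text{ crosses }(N(w,s),N(w,t))\}.
\]
This set increases with $C$, $W$ and $s$, and decreases with $t$.

\begin{definition}
Let $C\subseteq X$ be definable. A point $p\in C$ is \emph{$t$-good in $C$} if there is $s>0$ such that every $z\in X$ has a neighborhood $W$ for which $\Sigma(C,W,s,t)$ contains no $w$ with $|w-p|<s$. It is \emph{good in $C$} if it is $t$-good for all $t>0$.
\end{definition}

These are definable conditions, and they depend only on an $e$-neighborhood of $p$ in $C$. A $t$-good point is $t'$-good for all $t'>t$.

\begin{proposition}\label{prop:criterion}
Let $(X,\tau)$ be a $T_1$ definable topological space of dimension $n$. Put $X_0=X$, and let $X_{i+1}$ be the set of points of $X_i$ which are not good in $X_i$. The following are equivalent.
\begin{enumerate}[(1)]
\item $(X,\tau)$ is definably metrizable.
\item For every cell $C\subseteq X$, the points of $C$ which are not good in $C$ form a set of dimension less than $\dim C$.
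\item $X_{n+1}=\emptyset$.
\end{enumerate}
In particular, definable metrizability is definable in families.
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). Let $d$ be a definable metric inducing $\tau$, let $p$ be generic in $C$, and let $t>0$. After decreasing $t$, we can choose $\varepsilon,s>0$ such that $p$ is generic over $t,\varepsilon,s$ and the inclusions
\begin{equation}\label{eq:sandwich}
N(w,s)\subseteq B_d(w,\varepsilon),\qquad B_d(w,2\varepsilon)\subseteq N(w,t)
\end{equation}
hold for $w=p$. They then hold on an $e$-neighborhood of $p$ in $C$. When~\eqref{eq:sandwich} holds, no set of $d$-diameter less than $\varepsilon$ crosses $(N(w,s),N(w,t))$. So $p$ is $t$-good.

(2)$\Rightarrow$(3). Suppose that $X_i\neq\emptyset$, and partition it into cells. Outside a set of smaller dimension, each point of $X_i$ lies in the $e$-interior of its cell relative to $X_i$ and is good in that cell. Hence $\dim X_{i+1}<\dim X_i$.

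(3)$\Rightarrow$(1). Consider the pairs $(N(w,s),N(w,t))$, indexed by the tuples $(w,s,t,i)$ with $i\leq n$, $w\in X_i$ and $s,t>0$. Let $A$ be a neighborhood of $z$. Choose $i$ such that $z$ is good in $X_i$, and $t$ such that $N(z,2t)\subseteq A$. If $s$ witnesses that $z$ is $t$-good, then $(z,s/2,2t,i)$ is stable. Apply Lemma~\ref{lem:pairs} and Theorem~\ref{thm:gauge}.

The last assertion holds because (3) is first-order, by the uniformity in Fact~\ref{fact:nested}.
\end{proof}

From now on $\Mm$ expands the real field. We use the Baire category theorem on cells, always for the Euclidean topology. A definable subset of a cell is meager in it exactly when it has smaller dimension.

\begin{lemma}\label{lem:discrete}
Let $(X,\tau)$ be a metrizable definable topological space with $\dim X\leq2$. Let $Z\subseteq X$ be a definable discrete subspace, none of whose points is isolated in $X$. Then $\dim Z\leq1$.
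\end{lemma}
\begin{proof}
Since $X$ is metrizable, there is a function $u:Z\to\R^{>0}$, not necessarily definable, such that the sets $N(z,u(z))$ are pairwise disjoint. Choose definably $\gamma(z,v)\in N(z,v)\setminus\{z\}$ for $z\in Z$ and $v>0$. Each set $\gamma(\{z\}\times(0,v))$ is infinite. A definable set of dimension at most one cannot contain uncountably many pairwise disjoint infinite definable sets. Therefore
\begin{equation}\label{eq:sweep}
\dim\gamma(S'\times(0,v))=2\quad\text{for all infinite definable $S'\subseteq Z$ and all $v>0$.}
\end{equation}

Suppose that $Z$ contains a $2$-cell, and identify it with an open set $S\subseteq\R^2$. The rest of the proof concerns the Euclidean topology. By $C^1$ cell decomposition, after shrinking $S$ there is $v_0>0$ such that on $S\times(0,v_0)$ the map $\gamma$ is $C^1$ of constant rank, and $\partial\gamma/\partial v$ vanishes everywhere or nowhere. The rank is $2$ by~\eqref{eq:sweep}. The derivative vanishes nowhere, since $\gamma(\{z\}\times(0,v_0))$ is infinite. By the Baire category theorem, after shrinking $S$ and $v_0$ again, $D=\{z\in S:u(z)>v_0\}$ is dense in $S$.

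The kernel of $d\gamma$ at $(z,v)$ is a line which is not vertical. It projects to a line $\kappa(z,v)\subseteq\R^2$ that depends continuously on $(z,v)$. For $z\in D$, the definable set
\[
E_z=\{z'\in S:\gamma(\{z'\}\times(0,v_0))\cap\gamma(\{z\}\times(0,v_0))\neq\emptyset\}
\]
meets $D$ only in $z$, so $\dim E_z\leq1$. For each $v$, projecting the fiber of $\gamma$ through $(z,v)$ gives a $C^1$ arc in $E_z$ through $z$ with tangent $\kappa(z,v)$. A definable set of dimension at most one has finitely many tangent directions at a point. So $\kappa(z,\cdot)$ takes finitely many values, and hence is constant. By density of $D$, the line $\kappa(z,v)=\kappa(z)$ is independent of $v$ for all $z\in S$.

Let $S'$ be a definable $C^1$ arc obtained by projecting a small piece of a fiber of $\gamma$. It is tangent to $\kappa(z)$ at each of its points $z$. So every tangent plane of $S'\times(0,v_0)$ contains the kernel of $d\gamma$, and $\gamma$ has rank one on this surface. This contradicts~\eqref{eq:sweep}.
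\end{proof}

\begin{theorem}\label{thm:borel}
Let $\Mm$ be an o-minimal expansion of the real field, and let $(X,\tau)$ be a definable topological space. The following are equivalent.
\begin{enumerate}[(1)]
\item $(X,\tau)$ is definably metrizable.
\item $\tau$ is induced by a metric which is a Borel function on $(X^2,e)$.
\end{enumerate}
If $\dim X\leq2$, they are also equivalent to the following.
\begin{enumerate}[(1),resume]
\item $(X,\tau)$ is metrizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Definable functions are Borel, so (1)$\Rightarrow$(2)$\Rightarrow$(3). Let $d$ be a metric inducing $\tau$, and assume that $d$ is Borel or that $\dim X\leq2$. Suppose that condition (2) of Proposition~\ref{prop:criterion} fails. A point which is not good fails to be $(1/j)$-good for some integer $j$. By the Baire category theorem, after passing to an $e$-open subcell, there are a cell $C$ and $t>0$ such that no point of $C$ is $t$-good in $C$. Choose them with $k=\dim C$ minimal. We may still shrink $C$ to any $e$-open subcell.

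By regularity, definable choice and cell decomposition, we may assume that for some $s_0>0$ we have $\cl N(w,s_0)\subseteq N(w,t)$ for all $w\in C$. Every $w\in C$ satisfies~\eqref{eq:sandwich} for some positive rationals $\varepsilon$ and $s\leq s_0$. So, after decreasing $s_0$ and shrinking $C$, there is $\varepsilon>0$ such that
\[
H=\{w\in C:N(w,s_0)\subseteq B_d(w,\varepsilon)\text{ and }B_d(w,2\varepsilon)\subseteq N(w,t)\}
\]
is $e$-dense in $C$. If $d$ is Borel, then the sets of this form are coanalytic and so have the Baire property~\cite[Theorem 21.6]{Kec95}. In that case we arrange that $H$ is comeager in $C$.

From here on $0<s\leq s_0$, and we abbreviate $\Sigma(C,N(z,u),s,t)$ to $\Sigma(z,u,s)$. We have three facts.
\begin{enumerate}[(a)]
\item If $W$ has $d$-diameter less than $\varepsilon$, then $\Sigma(C,W,s_0,t)$ is disjoint from $H$. If $W$ is also definable, this set therefore has dimension less than $k$.
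\item For each $z\in X$, the sets $\Sigma(z,u,s_0)$ decrease to $\emptyset$ as $u\to0$. Indeed, for each $w\in C$, either $z\in N(w,t)$ or $z\notin\cl N(w,s_0)$.
\item For all $p\in C$ and all $s$ there is $z\in X$ such that, for every $u>0$, the set $\Sigma(z,u,s)$ contains a point $w$ with $|w-p|<s$. This says that no point of $C$ is $t$-good.
\end{enumerate}
If $k\leq1$, then $\Sigma(z,u,s_0)$ is finite for small $u$ by (a), and so eventually empty by (b). This contradicts (c). Hence $k\geq2$.

\textbf{Case 1: $d$ is Borel.} By (c) and definable choice, there are definable $z(p,s)$ and $f_{s,u}(p)\in\Sigma(z(p,s),u,s)$ with $|f_{s,u}(p)-p|<s$. Let $D_{s,u}$ be the set of points over which $f_{s,u}:C\to C$ has an infinite fiber. Then $\dim D_{s,u}<k$. The complement of $f_{s,u}^{-1}(D_{s,u})$ splits into finitely many cells on which $f_{s,u}$ is $e$-continuous and injective. On those of dimension $k$ it is an open embedding, by invariance of domain. Hence the preimage of the meager set $C\setminus(H\cup D_{s,u})$ is meager.

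Fix $s$. By (a), each $p$ satisfies $f_{s,1/j}(p)\notin H$ for all large integers $j$. It follows that, for comeager many $p$, we have $f_{s,1/j}(p)\in D_{s,1/j}$ for all large $j$. Let $K\subseteq C$ be an $e$-compact definable set of dimension $k$, chosen independently of $s$. Finitely many such points $p$ come within distance $s$ of every point of $K$. So there is $u$ such that every point of $K$ is within distance $2s$ of $D_{s,u}$.

Choose such a $u=u(s)$ definably. The set $\{(w,s):0<s\leq s_0,\ w\in D_{s,u(s)}\}$ has dimension at most $k$. Its Euclidean frontier contains $K\times\{0\}$, which has dimension $k$. This is impossible.

\textbf{Case 2: $\dim X=k=2$.} Define sets, increasing in $s$, by
\[
R_s=\{(p,z)\in C\times X:p\in\cl_e\Sigma(z,u,s)\text{ for all }u>0\}.
\]
Fix $z$. By (b), any $p$ with $(p,z)\in R_{s_0}$ lies in the Euclidean frontier of $\Sigma(z,1/j,s_0)$ for all large $j$. By (a), these frontiers are eventually finite. So the definable set of such $p$ is countable, and hence finite. It follows that $\dim R_{s_0}\leq2$, and that the fiber of $R_{s_0}$ over $p$ is finite for all $p$ outside a set of dimension at most one.

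The projection of each $R_s$ to $C$ is $e$-dense. To see this, take $p\in C$ and $s'\leq s$ so small that $K=\{w\in C:|w-p|\leq s'\}$ is $e$-compact. Take $z$ as in (c) for $p$ and $s'$. The nested non-empty compact sets $K\cap\cl_e\Sigma(z,u,s')$ have a common point $p'$, and $(p',z)\in R_s$.

Let $R$ be the definable set of those $(p,z)\in\bigcap_sR_s$ for which the fiber of $R_{s_0}$ over $p$ is finite. Comeager many $p$ have a finite non-empty fiber in $R_{1/j}$ for every $j\geq1/s_0$, and a finite fiber in $R_{s_0}$. Since these fibers are nested, such a $p$ lies in the projection of $R$. Both projections are finite-to-one on $R$, so its projection $Z\subseteq X$ has dimension $2$. No point of $Z$ is isolated in $X$, because a singleton crosses none of the pairs $(N(w,s),N(w,t))$ with $w\in C$.

By Lemma~\ref{lem:discrete}, $Z$ is not discrete. So there is a definable open set $W$ of $d$-diameter less than $\varepsilon$ which contains infinitely many points of $Z$. Then
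\[
L=\{p:(p,z)\in R\text{ for some }z\in W\}
\]
is infinite. It is contained in $\Lambda=\cl_e\Sigma(C,W,s_0,t)$, which has dimension at most one by (a). Choose a $1$-cell $\Lambda'\subseteq L$ that is $e$-open in $\Lambda$.

Let $p\in\Lambda'$, and take $z\in W$ with $(p,z)\in R$. For every $s$ and all small $u$, the set $\Sigma(z,u,s)$ lies in $\Lambda$ and has $p$ in its $e$-closure. It therefore contains points of $\Lambda'$ arbitrarily $e$-close to $p$. So no point of $\Lambda'$ is $t$-good in $\Lambda'$, contradicting the minimality of $k$.
\end{proof}

We finish by showing that the bound $\dim X\leq2$ is sharp. The well-ordering below comes from the argument of Erd\H{o}s and Hajnal on coloring numbers~\cite{EH66}.

\begin{example}\label{ex:three}
There is a metrizable semialgebraic topological space of dimension three which is not definably metrizable in any o-minimal expansion of the real field. By Theorem~\ref{thm:borel}, it has no compatible Borel metric.

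Let $c(u)=(u,u^2)$, and consider the graph on $\R^2$ which joins $p$ to $p+c(u)$ for each $u>0$. Let $X=\R^2\times[0,\infty)$. We regard $(p,0)$ as the vertex $p$, and $(p,u)$ for $u>0$ as the edge from $p$ to $p+c(u)$. We call the last coordinate the \emph{height}. Declare all edges to be isolated, and give the vertex $p$ the basic neighborhoods
\[
N(p,t)=\{(p,0)\}\cup\{(p,u),\ (p-c(u),u):0<u<t\}\qquad(t>0).
\]
Thus $N(p,t)$ consists of $p$ and the edges at $p$ of height less than $t$.

The vertices form a discrete subspace. A definable metric would therefore give a definable function $t(p)>0$ with the sets $N(p,t(p))$ pairwise disjoint. This function has a positive lower bound $t_0$ on some open box. That box contains two vertices joined by an edge of height less than $t_0$, a contradiction.

To see that $X$ is metrizable, note that the vertices adjacent to $p$ form the set $p+\{(v,v|v|):v\neq0\}$. For $(a,b)\neq(0,0)$, the equation $v|v|=(v-a)|v-a|+b$ has finitely many solutions. So two distinct vertices have finitely many common neighbors in the graph.

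We claim that every set $Y$ of vertices can be well-ordered so that each member is adjacent to finitely many earlier ones. We use induction on the cardinality of $Y$. If $Y$ is countable, use order type at most $\omega$. Otherwise, write $Y$ as the union of a continuous increasing chain of sets $Y_\alpha$ of smaller cardinality, with $Y_0=\emptyset$, such that $Y_\alpha$ contains all common neighbors in $Y$ of any two distinct members of $Y_\alpha$. A vertex of $Y_{\alpha+1}\setminus Y_\alpha$ is then adjacent to at most one member of $Y_\alpha$. Order each difference $Y_{\alpha+1}\setminus Y_\alpha$ by the induction hypothesis, and concatenate.

Fix such an ordering of $\R^2$. Choose $t(p)>0$ below the heights of all edges joining $p$ to earlier vertices. The open sets $N(p,t(p))$ are then pairwise disjoint, and $X$ is the topological sum of these sets and of isolated points. Each $N(p,t(p))$ is metrized by taking the distance between distinct points to be the larger of their heights. Hence $X$ is metrizable.
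\end{example}

\end{document}
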